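\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}    [subsection]{Theorem}
\newtheorem{lemma}      [subsection]{Lemma}
\newtheorem{corollary}  [subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\chern}[1]{\mathrm{c}_{#1}}
\def\Sym{\operatorname{Sym}}
\def\SO{\operatorname{SO}}
\def\OO{\operatorname{O}}
\def\Ext{\operatorname{Ext}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}[1]{$K3^{[#1]}$}

\title{Lagrangian $4$-Planes in Manifolds of \K{4}-type via Six Test Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

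\begin{document}

\begin{abstract}
Bakker and Jorza expressed the cohomology class of a Lagrangian $\P^4$ in a manifold of \K{4}-type in terms of the class $\ell$ of a line, and proved that $(\ell,\ell)=-\frac72$. We give a short proof of their theorem that can be checked by hand. The classes involved lie in a six-dimensional space of invariants, and are detected by six explicit fourfolds in the Hilbert scheme of a quartic surface. The proof uses no Chern numbers or Fujiki constants of the eightfold, no Diophantine analysis, and no stability conditions or derived equivalences.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of \K{n}-type with $n\geq2$, that is, a deformation of the Hilbert scheme $S^{[n]}$ of a $K3$ surface $S$. With its Beauville-Bogomolov form $(\cdot,\cdot)$, the second cohomology of $X$ is the lattice
\begin{equation}\label{decomp}
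H^2(X,\Z)\cong H^2(S,\Z)\oplus_\perp\Z\delta,\qquad(\delta,\delta)=2-2n
\end{equation}
\cite{beauville}. On $S^{[n]}$ the first summand comes from $\Sym^nS$, and $\delta=-\chern{1}(\O^{[n]})$, where $\O^{[n]}$ is the bundle with fiber $H^0(\O_Z)$ at a subscheme $Z$. We use the form to regard a curve class $\ell\in H_2(X,\Z)$ as an element of $H^2(X,\Q)$, so that $\int_\ell x=(x,\ell)$. We abbreviate $\chern{i}(X)$ to $\chern{i}$, and put
\[\theta=\sum_k x_k^2\in H^4(X,\Q)\]
where $x_k$ runs over any orthonormal basis of $H^2(X,\C)$.

\subsection{Lagrangian $n$-planes}
A smooth rational curve on a $K3$ surface has square $-2$. In their study of the cone of curves, Hassett and Tschinkel \cite{extremal} predicted the analog $(\ell,\ell)=-\frac{n+3}{2}$ for a line in a Lagrangian $\P^n\subset X$. This was established, along with a formula for $[\P^n]$, in \cite{moving} for $n=2$, in \cite{HHT} for $n=3$, and by Bakker and Jorza \cite{BJ} for $n=4$. Our purpose is to reprove the last of these results:

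\begin{theorem}[Bakker-Jorza; see Theorem \ref{mainthm}]\label{intro}
Suppose $X$ is of \K{4}-type and $\ell$ is the class of a line in a smoothly embedded Lagrangian $\P^4\subset X$. Then $(\ell,\ell)=-\frac72$, the class $\rho=2\ell$ lies in $H^2(X,\Z)$, and
\[[\P^4]=\frac{1}{337920}\left(880\rho^4+1760\rho^2\chern{2}-3520\theta^2+4928\theta\chern{2}-1408\chern{2}^2\right).\]
\end{theorem}

\subsection{Earlier proofs}
The argument of \cite{BJ} computes products in the Lehn-Sorger model of $H^*(S^{[4]})$ and Fujiki constants by localization. It arrives at a Diophantine equation, which is solved by a machine computation of the integral points on eight elliptic curves.

A second route goes through results valid for all $n$. Bakker \cite{bakker} proved that $(\ell,\ell)=-\frac{n+3}{2}$, that $2\ell$ is integral, and that the primitive line classes form one monodromy orbit. His proof uses the Torelli theorem and the wall-crossing theory of Bayer and Macr\`i \cite{BM}. Building on it, and on the action of derived equivalences on $H^*(S^{[n]})$, Oberdieck \cite{oberdieck} proved for primitive $\ell$ the conjecture of Song \cite{song} that $[\P^n]$ is the component of $e^\ell\sqrt{\td_X}$ in $H^{2n}$. For $n=4$ this expression involves $\chern{4}$, and to deduce Theorem \ref{intro} one still needs the relation
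\begin{equation}\label{reln}
60\theta^2-84\theta\chern{2}+31\chern{2}^2-4\chern{4}=0,
\end{equation}
which in \cite{BJ} is a consequence of the Fujiki constants.

\subsection*{Method of Proof and Outline}
We obtain both \eqref{reln} and the class of one particular plane by integrating over six fourfolds in $S^{[4]}$. One is the plane itself, and the other five are disjoint from it. Apart from standard material we quote two general theorems, neither of which concerns Lagrangian subvarieties: the existence of the Looijenga-Lunts-Verbitsky (LLV) action on cohomology, and G\"ottsche's formula for its character.

In Section \ref{invariants} these theorems confine all the relevant classes to a six-dimensional space. In Section \ref{hodge} we compute the integrals over the six fourfolds. Section \ref{planes} treats an arbitrary plane. There the point is that $\theta$ restricts to $(\ell,\ell)h^2$, where $h$ is the hyperplane class, so that \eqref{reln} restricts to $15(2(\ell,\ell)+7)^2=0$.

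Several ingredients are borrowed. The idea of locating $[\P^n]$ in a space of invariants, the restriction of the Chern classes to $\P^n$, and the closing lattice argument are as in \cite{HHT,BJ}. Bakker and Jorza already deduce $\theta|_{\P^4}=-\frac72h^2$ from \eqref{reln}, but use this as an input to their Diophantine equation, without identifying the coefficient with $(\ell,\ell)$. The LLV symmetry of Lagrangian classes behind Proposition \ref{space}(c) appears in the work of Markman \cite{markman} and Beckmann \cite[\S7]{beckmann}. What we add is the test fourfolds, and the observation that they suffice.

\section{Structure of the space of invariants}\label{invariants}

\subsection{The LLV action}
From now on $X$ is of \K{4}-type. Put $H=H^2(X,\C)$, and let
\[V=\C\alpha\oplus H\oplus\C\beta\]
be the orthogonal sum of $H$ and a hyperbolic plane with isotropic basis $\alpha,\beta$. Give $\alpha,H,\beta$ the degrees $-2,0,2$. The grading operator then belongs to $\so(V)=\bigwedge^2V$.

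\begin{theorem}[{\cite[\S4]{LL}, \cite{verbitsky}; see also \cite[\S3]{bottini}}]\label{llv}
The Lie algebra $\so(V)$ acts on $H^*(X,\C)$, with the following properties.
\begin{itemize}
\item[(a)] The grading operator acts on $H^k(X,\C)$ by $k-8$, and for $x\in H$ the element $x\wedge\beta$ acts by cup product with $x$.
\item[(b)] The subalgebra $\so(H)$ acts by derivations, extending its standard action on $H$. It is generated by the Weil operators of the deformations of $X$, which act on classes of type $(p,q)$ by $i(p-q)$.
\end{itemize}
\end{theorem}

The Chern classes have type $(p,p)$ on every deformation, so $\so(H)$ kills them.

\begin{theorem}[{G\"ottsche's formula, in the form \cite[Theorem 1.1(1)]{GKLR}}]\label{character}
Write the character of $V$ as $1+\sum_{i=0}^{11}(t_i+t_i^{-1})$. Then the character of $H^*(X,\C)$ is the coefficient of $q^4$ in
\[\prod_{m\geq1}\prod_{i=0}^{11}\frac{1}{(1-t_iq^m)(1-t_i^{-1}q^m)}.\]
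\end{theorem}

Let $V(2,1)\subset V^{\otimes3}$ be the irreducible representation of highest weight $(2,1,0,\ldots,0)$. We refer to \cite{FH} for the classical facts on orthogonal groups used below.

\begin{corollary}\label{summands}
$H^*(X,\C)\cong\Sym^4V\oplus V(2,1)$.
\end{corollary}
\begin{proof}
Put $W=V-1$ in the representation ring, so that $\Sym^kW=\Sym^kV-\Sym^{k-1}V$. The coefficient of $q^4$ has one term for each partition of $4$:
\[\Sym^4W+\Sym^2W\cdot W+\Sym^2W+W\cdot W+W=\Sym^4V-\Sym^3V+\Sym^2V\cdot V-V.\]
Now use $\Sym^2V\otimes V\cong\Sym^3V\oplus V(2,1)\oplus V$.
\end{proof}

In particular the action integrates to $\SO(V)$. By Theorem \ref{llv}(b), the subgroup $G_X=\SO(H)$ acts by graded ring automorphisms, fixing $\theta$, the Chern classes and the top cohomology.

\subsection{Invariants in middle cohomology}
Let $\rho\in H$ be any class with $(\rho,\rho)\neq0$, and let $H'\subset H$ and $V'\subset V$ be its orthogonal complements. The stabilizer $\Gamma\subset G_X$ of the \emph{line} $\C\rho$ is a copy of $\OO(H')$, acting on $\rho$ by the determinant. Define
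\[J_\rho=H^8(X,\C)^\Gamma.\]
This space contains $\chern{4}$ and the six classes
\begin{equation}\label{basis}
\rho^4,\quad\rho^2\theta,\quad\rho^2\chern{2},\quad\theta^2,\quad\theta\chern{2},\quad\chern{2}^2.
\end{equation}

\begin{proposition}\label{space}
The space $J_\rho$ has the following properties.
\begin{itemize}
\item[(a)] The intersection form is nondegenerate on $J_\rho$.
\item[(b)] $\dim J_\rho=6$.
\item[(c)] If $z\in H^8(X,\C)$ satisfies $xz=0$ for all $x\in H'$, then $z\in J_\rho$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The group $\Gamma$ is reductive and preserves the intersection form on $H^8(X,\C)$. Hence $J_\rho$ is orthogonal to its invariant complement.

(b) Under Corollary \ref{summands}, $H^8(X,\C)$ is the part of degree $0$. For $k\leq4$, every $\SO(H')$-invariant in $(H')^{\otimes k}$ is built from the dual form $q'\in\Sym^2H'$, because $\dim H'=22>k$. So a $\Gamma$-invariant in $H^{\otimes k}$ involves an even number of factors from $H'$ and an even number of factors $\rho$. The degree $0$ part of $V^{\otimes3}$ is a sum of copies of $H^{\otimes3}$ and $H$, and therefore $V(2,1)$ contributes nothing to $J_\rho$. The degree $0$ part of $\Sym^4V$ is
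\[\Sym^4H\oplus\alpha\beta\Sym^2H\oplus\C\alpha^2\beta^2.\]
Its $\Gamma$-invariants are the quadratic forms in the three elements $\rho^2,q',\alpha\beta\in\Sym^2V$, and these make up a space of dimension $6$.

(c) For nonisotropic $x\in H'$, the elements $x\wedge\beta$, $\alpha\wedge\beta$, $x\wedge\alpha$ span a copy of $\mathfrak{sl}_2$. By Theorem \ref{llv}(a), $z$ is a highest weight vector of weight $0$ for it, and so is killed by all of it. As $x$ varies these subalgebras generate $\so(V')$, so $z$ is $\SO(V')$-invariant. By the branching rule, $V(2,1)$ restricts to the sum of the representations of $\SO(V')$ with highest weights $(2,1)$, $(2)$, $(1,1)$, $(1)$, none of which is trivial. Thus $z\in\Sym^4V$, where it must be a quadratic form in $\rho^2$ and the dual form of $V'$. The latter is a linear combination of $q'$ and $\alpha\beta$, so $z$ is among the invariants found in (b).
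\end{proof}

\section{Hodge classes on $S^{[4]}$}\label{hodge}

\subsection{Products of projective spaces}
The first lemma applies to any $X$ of \K{4}-type.

\begin{lemma}\label{restrict}
Let $Y=\prod_i\P^{n_i}$ be a submanifold of $X$ of dimension $4$. Let $h_i$ be the hyperplane class, and $\ell_i$ the class of a line, of the $i$th factor. Then for $x\in H$,
\[x|_Y=\sum_i(x,\ell_i)h_i,\qquad\theta|_Y=\sum_{i,j}(\ell_i,\ell_j)h_ih_j,\qquad\chern{}(X)|_Y=\prod_i(1-h_i^2)^{n_i+1}.\]
\end{lemma}
\begin{proof}
The first formula restates $\int_{\ell_i}x=(x,\ell_i)$. Squaring it and summing over an orthonormal basis of $H$ gives the second. Since $Y$ has no nonzero holomorphic $2$-form, it is Lagrangian and its normal bundle is $\Omega_Y$. Hence $\chern{}(X)|_Y=\chern{}(T_Y)\chern{}(\Omega_Y)$, which is the third formula.
\end{proof}

Now let $S\subset\P^3$ be the smooth quartic $x^4-y^4=z^4-w^4$. It contains the lines
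\[A=\{x=y,\ z=-w\},\qquad B=\{x=iy,\ z=iw\},\qquad C=\{x=y,\ z=w\}.\]
Here $A\cap C$ is one reduced point, and $B$ is disjoint from $A$ and $C$. For the rest of this section we take
\[X=S^{[4]},\qquad\rho=2C-\delta,\qquad\text{so that }(\rho,\rho)=-14.\]

Disjoint lines $C_i\subset S$ and positive integers $n_i$ with sum $4$ give a submanifold $\prod_iC_i^{[n_i]}\cong\prod_i\P^{n_i}$ of $S^{[4]}$. A general line in $C_i^{[n_i]}$ parametrizes the fibers of a map $f:C_i\to\P^1$ of degree $n_i$. These fibers sweep out $C_i$ once, and $f_*\O_{C_i}$ has degree $1-n_i$ by Riemann-Roch. So $(D,\ell_i)=D\cdot C_i$ for $D\in H^2(S,\Z)$ and $(\delta,\ell_i)=n_i-1$, that is,
\[\ell_i=C_i-\tfrac{n_i-1}{6}\delta.\]
By Lemma \ref{restrict} we have
\begin{align*}
\theta&=-\tfrac72h^2,&\chern{2}&=-5h^2,&\chern{4}&=10h^4&&\text{on }C_1^{[4]},\\
\theta&=-\tfrac{13}{6}(h_1^2+h_2^2)-\tfrac13h_1h_2,&\chern{2}&=-3(h_1^2+h_2^2),&\chern{4}&=9h_1^2h_2^2&&\text{on }C_1^{[2]}\times C_2^{[2]}.
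\end{align*}
Our first five fourfolds, with the restriction of $\rho$ to each, are
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c|c|c}
Y&A^{[4]}&B^{[4]}&C^{[4]}&A^{[2]}\times B^{[2]}&C^{[2]}\times B^{[2]}\\
\hline
\rho|_Y&-h&-3h&-7h&h_1-h_2&-5h_1-h_2
\end{array}\]

\subsection{A family of punctual subschemes}
The sixth fourfold $F$ parametrizes the ideals $I$ of colength $4$ with $\mathfrak m_s^3\subset I\subset\mathfrak m_s^2$ for some $s\in S$. It is the $\P^2$-bundle $\pi:F\to S$ of rank one quotients of $\Sym^2\Omega_S$. Let $\xi=\chern{1}(\O_F(1))$, let $p$ be the class of a point of $S$, and omit $\pi^*$ from the notation. Since $\chern{}(\Omega_S)=1+24p$, we have $\chern{}(\Sym^2\Omega_S)=1+96p$, and hence $\xi^3=-96p\xi$. Thus
\begin{equation}\label{numbers}
\int_Fp\xi^2=1,\qquad\int_FC\xi^3=0,\qquad\int_F\xi^4=-96,\qquad C^2=-2p,\qquad pC=p^2=0.
\end{equation}

\begin{lemma}\label{punctual}
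Under pullback along the natural map $F\to S^{[4]}$,
\[\rho=8C+\xi,\qquad\theta=352p-\tfrac16\xi^2,\qquad\chern{2}=432p-\xi^2,\qquad\chern{4}=0.\]
\end{lemma}
\begin{proof}
Let $\mathcal Z\subset F\times S$ be the family of subschemes, and $\gamma:F\to F\times S$ the graph of $\pi$. Filtering $\O_{\mathcal Z}$ by powers of the ideal of the graph gives, in $K$-theory,
\[\O_{\mathcal Z}=\gamma_*E,\qquad E=\O_F+\Omega_S+\O_F(1),\qquad\ch E=3-24p+e^\xi.\]
In particular $\O^{[4]}$ pulls back to $E$, and $\delta$ to $-\xi$. A class $D\in H^2(S,\C)$ pulls back to $4D$, because the map $F\to\Sym^4S$ is $\pi$ followed by $s\mapsto4s$. This gives the formula for $\rho$. By \eqref{decomp} it also gives $\theta=4^2\cdot22p-\frac16\xi^2$.

For $Z\in S^{[4]}$, the groups $\Ext^i(\O_Z,\O_Z)$ with $i=0,1,2$ are respectively $H^0(\O_Z)$, the tangent space $\operatorname{Hom}(I_Z,\O_Z)$, and, by Serre duality, $H^0(\O_Z)^*$. In families this is the usual expression for the tangent bundle $T$ of $S^{[4]}$ (cf.\ \cite[\S2]{EGL}). On $F$ it reads
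\[T=E+E^\vee-R\mathrm{pr}_{F*}R\mathcal{H}om(\gamma_*E,\gamma_*E)=E+E^\vee-E\cdot E^\vee\cdot(2-T_S).\]
The second equality is the self-intersection formula for $\gamma$, whose normal bundle $T_S$ has trivial determinant. As $\ch(2-T_S)=24p$, we get
\begin{align*}
\ch T&=6-48p+e^\xi+e^{-\xi}-24p(3+e^\xi)(3+e^{-\xi})\\
&=8+(\xi^2-432p)+\left(\tfrac1{12}\xi^4-72p\xi^2\right).
\end{align*}
Finally, the odd Chern classes vanish, so $\chern{2}=-\ch_2$ and $\chern{4}=\frac12\chern{2}^2-6\ch_4$.
\end{proof}

\subsection{Middle cohomology}
Multiplying out the restrictions above, and using \eqref{numbers} for $F$, gives the first seven columns of the following table of integrals.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c||c|c|c|c|c|c||c|c}
&\rho^4&\rho^2\theta&\rho^2\chern{2}&\theta^2&\theta\chern{2}&\chern{2}^2&\chern{4}&[C^{[4]}]\\
\hline\hline
A^{[4]}&1&-\frac72&-5&\frac{49}4&\frac{35}2&25&10&0\\
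B^{[4]}&81&-\frac{63}2&-45&\frac{49}4&\frac{35}2&25&10&0\\
C^{[4]}&2401&-\frac{343}2&-245&\frac{49}4&\frac{35}2&25&10&5\\
\hline
A^{[2]}\times B^{[2]}&6&-\frac{11}3&-6&\frac{19}2&13&18&9&0\\
C^{[2]}\times B^{[2]}&150&-\frac{179}3&-78&\frac{19}2&13&18&9&0\\
\hline
F&-864&\frac{1168}3&656&-120&-440&-960&0&0
\end{array}\]
In the last column, the self-intersection of $C^{[4]}$ is $\int\chern{4}(\Omega_{\P^4})=5$. The other five fourfolds miss $C^{[4]}$. Indeed, a length $4$ subscheme of $C$ is not contained in $A$ and does not meet $B$. It also has embedding dimension at most $1$, while the subschemes in $F$ have embedding dimension $2$.

\begin{lemma}\label{detect}
The classes \eqref{basis} form a basis of $J_\rho$, and an element of $J_\rho$ is determined by its integrals over the six fourfolds.
\end{lemma}
\begin{proof}
By Proposition \ref{space}(b), it is enough to show that the matrix formed by the first six columns is invertible. Call its rows $r_1,\ldots,r_6$. The rows
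\[\tfrac14(r_2-r_1),\quad\tfrac1{24}(r_3-r_1),\quad\tfrac18(r_5-r_4),\quad4r_1,\quad2r_4,\quad-\tfrac1{40}r_6\]
form a block triangular matrix, whose diagonal blocks
\[\begin{pmatrix}20&-7&-10\\100&-7&-10\\18&-7&-9\end{pmatrix},\qquad
\begin{pmatrix}49&70&100\\19&26&36\\3&11&24\end{pmatrix}\]
have determinants $560$ and $-88$.
\end{proof}

\begin{proposition}\label{identities}
The relation \eqref{reln} holds on $S^{[4]}$, and
\begin{equation}\label{model}
1920\,[C^{[4]}]=\left(5\rho^4+10\rho^2\chern{2}\right)+\left(-20\theta^2+28\theta\chern{2}-8\chern{2}^2\right).
\end{equation}
\end{proposition}
\begin{proof}
A line in $C^{[4]}$ has class $\rho/2$, so every $x\in H'$ restricts to zero on $C^{[4]}$ and satisfies $x\cdot[C^{[4]}]=0$. Hence $[C^{[4]}]\in J_\rho$ by Proposition \ref{space}(c), and by Lemma \ref{detect} both identities can be checked on the table. In the three groups of rows, the left side of \eqref{reln} gives
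\[735-1470+775-40,\qquad570-1092+558-36,\qquad-7200+36960-29760,\]
all of which are zero. The two brackets in \eqref{model} give
\[(-45,-45,9555,-30,-30,2240)\qquad\text{and}\qquad(45,45,45,30,30,-2240).\]
Their sum $(0,0,9600,0,0,0)$ is $1920$ times the last column.
\end{proof}

\section{Lagrangian $4$-planes in $X$}\label{planes}

We return to an arbitrary $X$ of \K{4}-type. Parallel transport provides an isomorphism of graded rings
\[\varphi:H^*(X,\C)\to H^*(S^{[4]},\C)\]
respecting integration, the Chern classes and the Beauville-Bogomolov form, and hence $\theta$. In particular \eqref{reln} holds on $X$.

\begin{theorem}\label{mainthm}
Suppose $\ell$ is the class of a line in a smoothly embedded Lagrangian $\P^4\subset X$. Then $(\ell,\ell)=-\frac72$, the class $\rho=2\ell$ lies in $H^2(X,\Z)$, and
\begin{equation}\label{p4}
[\P^4]=\frac{1}{337920}\left(880\rho^4+1760\rho^2\chern{2}-3520\theta^2+4928\theta\chern{2}-1408\chern{2}^2\right).
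\end{equation}
\end{theorem}
\begin{proof}
Put $t=(\ell,\ell)$. By Lemma \ref{restrict}, the classes $\rho,\theta,\chern{2},\chern{4}$ restrict to $2th$, $th^2$, $-5h^2$, $10h^4$ on $\P^4$. Integrating \eqref{reln} over $\P^4$ gives
\[0=60t^2+420t+735=15(2t+7)^2,\]
so $t=-\frac72$.

Since $\ell$ lies in the dual of the lattice \eqref{decomp}, it has the form $D+\frac m6\delta$ with $D\in H^2(S,\Z)$ and $m\in\Z$. The equation $t=-\frac72$ becomes $m^2=6D^2+21$. Thus $3$ divides $m$, and $\rho=2D+\frac m3\delta$ is integral.

Both $\varphi(\rho)$ and $\rho_0=2C-\delta$ have square $-14$, and $G_{S^{[4]}}$ is transitive on the vectors of this square. After composing $\varphi$ with an element of that group, which preserves the properties listed above, we may assume $\varphi(\rho)=\rho_0$. Every $x\in H$ orthogonal to $\rho$ restricts to zero on $\P^4$, so $x\cdot[\P^4]=0$. Hence $\varphi[\P^4]\in J_{\rho_0}$ by Proposition \ref{space}(c).

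The restrictions of $\rho,\theta,\chern{2}$ to $\P^4$ are $-7h$, $-\frac72h^2$, $-5h^2$, which are also the restrictions of $\rho_0,\theta,\chern{2}$ to $C^{[4]}$. So $\varphi[\P^4]$ and $[C^{[4]}]$ have the same intersection numbers with the basis \eqref{basis} of $J_{\rho_0}$. By Proposition \ref{space}(a) they are equal. Applying $\varphi^{-1}$ to \eqref{model} and multiplying by $176$ gives \eqref{p4}.
\end{proof}

The right side of \eqref{p4} is $G_X$-equivariant in $\rho$, so we also recover the following corollary from \cite{BJ}.

\begin{corollary}
The classes of any two Lagrangian $4$-planes in $X$ lie in the same $G_X$-orbit.
\end{corollary}

\begin{remark}
Eliminating $\theta$ from \eqref{p4} by means of \eqref{reln} gives
\[[\P^4]=\frac{\ell^4}{24}+\frac{\ell^2\chern{2}}{48}+\frac{7\chern{2}^2-4\chern{4}}{5760}.\]
This is the component of $e^\ell\sqrt{\td_X}$ in $H^8(X,\Q)$, in agreement with \cite{song,oberdieck}.
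\end{remark}

\begin{thebibliography}{GKLR22}

\bibitem[Bak17]{bakker}
B.~Bakker, \emph{A classification of Lagrangian planes in holomorphic symplectic varieties}, J. Inst. Math. Jussieu \textbf{16} (2017); arXiv:1310.6341.

\bibitem[BJ14]{BJ}
B.~Bakker and A.~Jorza, \emph{Lagrangian $4$-planes in holomorphic symplectic varieties of \K{4}-type}, Cent. Eur. J. Math. \textbf{12} (2014); arXiv:1111.0047.

\bibitem[BM14]{BM}
A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[Bea83]{beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[Bec22]{beckmann}
T.~Beckmann, \emph{Atomic objects on hyper-K\"ahler manifolds}, arXiv:2202.01184.

\bibitem[Bot21]{bottini}
A.~Bottini, \emph{The Looijenga-Lunts-Verbitsky algebra and Verbitsky's theorem}, arXiv:2110.00419.

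\bibitem[EGL01]{EGL}
G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[FH91]{FH}
W.~Fulton and J.~Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[GKLR22]{GKLR}
M.~Green, Y.-J.~Kim, R.~Laza and C.~Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. \textbf{382} (2022); arXiv:1906.03432.

\bibitem[HHT12]{HHT}
D.~Harvey, B.~Hassett and Y.~Tschinkel, \emph{Characterizing projective spaces on deformations of Hilbert schemes of K3 surfaces}, Comm. Pure Appl. Math. \textbf{65} (2012); arXiv:1011.1285.

\bibitem[HT09]{moving}
B.~Hassett and Y.~Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{19} (2009).

\bibitem[HT10]{extremal}
B.~Hassett and Y.~Tschinkel, \emph{Intersection numbers of extremal rays on holomorphic symplectic varieties}, Asian J. Math. \textbf{14} (2010).

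\bibitem[LL97]{LL}
E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997).

\bibitem[Mar21]{markman}
E.~Markman, \emph{Stable vector bundles on a hyper-K\"ahler manifold with a rank $1$ obstruction map are modular}, arXiv:2107.13991.

\bibitem[Obe22]{oberdieck}
G.~Oberdieck, \emph{Lagrangian planes in hyperk\"ahler varieties of \K{n}-type}, arXiv:2206.10288.

\bibitem[Son22]{song}
J.~Song, \emph{Geometry of hyperk\"ahler manifolds}, Ph.D. thesis, Universit\'e Paris Cit\'e, 2022.

\bibitem[Ver96]{verbitsky}
M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996).

\end{thebibliography}
\end{document}
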